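\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\kk}{\kappa}
\newcommand{\vv}[1]{{\boldsymbol{#1}}}
\newcommand{\xx}{\vv{x}}
\newcommand{\yy}{\vv{y}}
\newcommand{\zz}{\vv{z}}
\newcommand{\bb}{\vv{b}}
\newcommand{\ww}{\vv{w}}
\newcommand{\df}[1]{\textbf{\emph{#1}}}
\newcommand{\WRz}{\ensuremath{\mathrm{WR}_0}}

\title{A short proof of the uniqueness of weakly reversible\\ deficiency zero realizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The differential equations of a mass-action system do not, in general, determine its reaction network. Craciun, Jin and Yu proved that they do determine both the network and its rate constants among \emph{weakly reversible deficiency zero} (\WRz) systems. The known proofs recover first the vertices, then the linkage classes, and then the rate constants, and they rest on the existence of a positive steady state or of positive vectors in the kernel of the Kirchhoff matrix. We give a proof that needs none of these steps. It compares two \WRz\ realizations directly, by a single application of the maximum principle on the union of their graphs. The proof is self-contained and covers any number of linkage classes.
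\end{abstract}

\section{Introduction}
\label{sec:intro}

Many models in chemistry, cell biology and ecology begin with a list of interactions between species. This list forms a directed graph, the \emph{reaction network}, and once each edge has a rate constant, \emph{mass-action kinetics} turns the graph into a system of differential equations. Such systems can be very hard to analyze, so one looks for properties of the graph that control the dynamics.

Two classical properties of this kind are \emph{weak reversibility}, which asks that each reaction lie on a directed cycle, and \emph{deficiency zero}, which is a linear independence condition on the vertices. A network with both is called \WRz. By the Deficiency Zero Theorem of Horn, Jackson and Feinberg~\cite{Feinberg72,Horn72,HJ72}, a \WRz\ system has exactly one positive steady state in each positive stoichiometric class, and this state is asymptotically stable within its class, whatever the rate constants are.

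One system of equations can, however, come from many networks~\cite{CP08}. For instance, $\dot{x}=2-2x^2$ is generated by each of
\begin{equation}\label{eq:three}
 \text{(a)}\ \ \mathsf{0}\overset{1}{\underset{1}{\rightleftarrows}}\mathsf{2X},
 \qquad\quad
 \text{(b)}\ \ \mathsf{0}\overset{2}{\underset{1}{\rightleftarrows}}\mathsf{X}\overset{1}{\underset{2}{\rightleftarrows}}\mathsf{2X},
 \qquad\quad
 \text{(c)}\ \ \mathsf{0}\xrightarrow{\,2\,}\mathsf{X}\xleftarrow{\,2\,}\mathsf{2X}.
\end{equation}
Among these three \emph{realizations}, only the first is \WRz. This reflects a general theorem: \emph{no dynamical system has two different \WRz\ realizations.} The case of one linkage class was settled in~\cite{CSH12,CJSTTY20}. The general case was conjectured in~\cite{CJSTTY20} and proved by Craciun, Jin and Yu~\cite[Theorem~3.11]{CJY21}.

Their proof has three stages. The vertices are identified using a vertex elimination theorem from~\cite{CJY20}. The linkage classes are then counted through the dimension of the steady state set, and are matched by excluding both nesting and splitting; this uses the existence of a positive steady state~\cite{Boros19}. Last, affine independence gives the rate constants within each class. The shortest argument we know in the literature comes from the same authors' later algorithm~\cite{CJY23} (see also~\cite[Section~3]{BCDP25}). It keeps the three stages but shortens the second. The coefficient matrix of the equations has the same kernel as the Kirchhoff matrix, and by a theorem of Feinberg and Horn~\cite{FH77} this kernel has a non-negative basis whose supports are the linkage classes. The classes can therefore be read off from the extreme rays of a cone.

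Here we show that \emph{uniqueness can be proved without reconstructing the network at all} (Theorem~\ref{thm:main}). We regard a mass-action system as an operator $L$ on functions. Two systems have the same dynamics when their operators $L$ and $L'$ agree on linear functions, and they are equal when $L$ and $L'$ agree on all functions. Given any function $g$, deficiency zero lets us write down a function $u$ with
\[
 Lu \;=\; Lg-L'g \;=\; -L'u .
\]
Then $(L+L')u=0$, and the maximum principle forces $Lu=0$. No steady state, positive kernel vector or cone is involved, and there is no induction or case distinction.

Section~\ref{sec:background} fixes the notation. In Section~\ref{sec:nec} we recall why both hypotheses are needed, in Section~\ref{sec:lem} we draw one elementary consequence from each, and in Section~\ref{sec:proof} we prove the theorem. Section~\ref{sec:discussion} records what the argument gives in positive deficiency.

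\section{Background}
\label{sec:background}

We work in the setting of~\cite{CJY21}. In particular, vertices may have arbitrary real coordinates.

\begin{defn}
A \df{reaction network} is a finite directed graph $G=(V,E)$ with $V\subset\rr^n$, in which no edge is a loop and no vertex is isolated. Its connected components are its \df{linkage classes}. It is \df{weakly reversible} if each edge lies on a directed cycle, or equivalently, if each linkage class is strongly connected.
\end{defn}

\begin{defn}
The \df{stoichiometric subspace} $S$ of $G$ is the span of the vectors $\zz-\yy$ over all edges $\yy\to\zz\in E$. If $G$ has $\ell$ linkage classes, its \df{deficiency} is $\delta=|V|-\ell-\dim S$.
\end{defn}

\begin{defn}
A \df{mass-action system} $(G,\vv{\kk})$ is a reaction network with a \df{rate constant} $\kk_{\yy\to\zz}>0$ on each edge; we set $\kk_{\yy\to\zz}=0$ for all other pairs of points of $\rr^n$. It generates, and is called a \df{realization} of, the dynamical system
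\[
 \frac{d\xx}{dt}=\sum_{\yy\in V}\xx^{\yy}\,\ww_{\yy},
 \qquad\text{where}\quad
 \ww_{\yy}=\sum_{\yy\to\zz\in E}\kk_{\yy\to\zz}\,(\zz-\yy),
\]
on the positive orthant. Here $\xx^{\yy}=x_1^{y_1}\cdots x_n^{y_n}$, and $\ww_{\yy}$ is the \df{net reaction vector} at $\yy$. Two mass-action systems are \df{dynamically equivalent} if $\ww_{\yy}=\ww'_{\yy}$ for every $\yy\in\rr^n$.
\end{defn}

Empty sums are zero, so $\ww_{\yy}=\vv{0}$ for $\yy\notin V$. Since distinct monomials are linearly independent, two systems are dynamically equivalent exactly when they generate the same differential equations.

\begin{defn}
The \df{Laplacian} of $(G,\vv{\kk})$ is the linear operator $L$ on the space of all functions $g\colon\rr^n\to\rr$ given by
\[
 (Lg)(\yy)=\sum_{\yy\to\zz\in E}\kk_{\yy\to\zz}\,\bigl(g(\zz)-g(\yy)\bigr).
\]
\end{defn}

Only the values of $g$ on $V$ matter, and on $V$ the operator $L$ is the transpose of the usual Kirchhoff matrix. We use functions on $\rr^n$ so that networks with different vertex sets act on the same space. If $p$ is linear, then $(Lp)(\yy)=p(\ww_{\yy})$. Hence the Laplacians of dynamically equivalent systems satisfy
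\begin{equation}\label{eq:linear}
 Lp=L'p\qquad\text{for every linear function } p\colon\rr^n\to\rr .
\end{equation}

\section{On the uniqueness of \texorpdfstring{\WRz}{WR0} realizations}

The two lemmas of this section are standard, and we prove them so that the argument depends on no outside result. What is new, as far as we know, is the way they are combined in the proof of Theorem~\ref{thm:main}.

\subsection{Necessity of the two hypotheses}
\label{sec:nec}

Neither hypothesis can be dropped, as shown in~\cite[Section~3.1]{CJY21}. The following are one-species variants of the examples given there.

\begin{ex}
The systems $\mathsf{0}\xrightarrow{\,2\,}\mathsf{X}$ and $\mathsf{0}\xrightarrow{\,1\,}\mathsf{2X}$ both generate $\dot{x}=2$. Each has deficiency $2-1-1=0$, and neither is weakly reversible.
\end{ex}

\begin{ex}\label{ex:def1}
The systems (a) and (b) in \eqref{eq:three} are dynamically equivalent and weakly reversible. The first has deficiency zero, while the second has deficiency $3-1-1=1$.
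\end{ex}

\subsection{Network structure and the Laplacian}
\label{sec:lem}

Deficiency zero says that, along the edges, every function looks linear. The same fact underlies the classical proof that \WRz\ systems are complex-balanced~\cite{Feinberg72,Horn72}; see~\cite[Lemma~3.8]{LH26} for a recent account in matrix form.

\begin{lem}\label{lem:linear}
Let $(G,\vv{\kk})$ have deficiency zero. For every function $g\colon\rr^n\to\rr$ there is a linear function $p$ with $Lp=Lg$.
\end{lem}

\begin{proof}
Choose a base vertex in each linkage class, and let $\bb_{\yy}$ be the base vertex of the class of $\yy$. For each edge $\yy\to\zz$ we have $\bb_{\yy}=\bb_{\zz}$, so $\zz-\yy=(\zz-\bb_{\zz})-(\yy-\bb_{\yy})$. Thus $S$ lies in the span of the $|V|-\ell$ vectors $\yy-\bb_{\yy}$ with $\yy\neq\bb_{\yy}$. Since $\dim S=|V|-\ell$, these vectors are linearly independent, and so some linear function $p$ satisfies $p(\yy-\bb_{\yy})=g(\yy)-g(\bb_{\yy})$ for all $\yy\in V$. Then $p(\zz)-p(\yy)=g(\zz)-g(\yy)$ on every edge $\yy\to\zz$, which gives $Lp=Lg$.
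\end{proof}

Weak reversibility gives the maximum principle familiar from finite Markov chains~\cite[Section~1.5]{LP17}. A similar argument is applied to linear functions in~\cite[Lemma~3.9]{CJY21}.

\begin{lem}\label{lem:max}
Let $(G,\vv{\kk})$ be weakly reversible. If $Lu=0$, then $u$ is constant on each linkage class.
\end{lem}

\begin{proof}
Let $\yy$ maximize $u$ on its linkage class. The terms of the sum $(Lu)(\yy)=0$ are all non-positive, so they all vanish. Hence every edge leaving a maximizer ends at a maximizer. As the class is strongly connected, all of its vertices are maximizers.
\end{proof}

\subsection{Proof of uniqueness}
\label{sec:proof}

\begin{thm}[{Craciun, Jin and Yu~\cite{CJY21}}]\label{thm:main}
A dynamical system has at most one \WRz\ realization. That is, if $(G,\vv{\kk})$ and $(G',\vv{\kk}')$ are dynamically equivalent, and both are weakly reversible with deficiency zero, then $G=G'$ and $\vv{\kk}=\vv{\kk}'$.
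\end{thm}

\begin{proof}
Let $L$ and $L'$ be the two Laplacians, and let $g\colon\rr^n\to\rr$ be any function. By Lemma~\ref{lem:linear} and \eqref{eq:linear}, there are linear functions $p$ and $p'$ with
\[
 Lp=L'p=Lg \qquad\text{and}\qquad Lp'=L'p'=L'g .
\]
The function $u=2g-p-p'$ therefore satisfies
\begin{equation}\label{eq:key}
 Lu=Lg-L'g \qquad\text{and}\qquad L'u=L'g-Lg ,
\end{equation}
so $(L+L')u=0$. Now $L+L'$ is the Laplacian of the network $(V\cup V',\,E\cup E')$ with rate constants $\vv{\kk}+\vv{\kk}'$. This network is weakly reversible, because each of its edges lies on a directed cycle of $G$ or of $G'$. By Lemma~\ref{lem:max}, $u$ takes equal values at the two ends of every edge in $E\cup E'$. In particular $Lu=0$, and \eqref{eq:key} gives $Lg=L'g$.

Taking $g$ to be the indicator function of a point $\zz$ and evaluating at $\yy\neq\zz$, we get $\kk_{\yy\to\zz}=\kk'_{\yy\to\zz}$. So the two systems have the same edges and the same rate constants. Since no vertex is isolated, they also have the same vertices.
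\end{proof}

\section{Discussion}
\label{sec:discussion}

Each hypothesis of Theorem~\ref{thm:main} has a single role. Deficiency zero supplies $p$ and $p'$, dynamical equivalence gives \eqref{eq:key}, and weak reversibility, which passes to unions of networks, gives the maximum principle. Superposing two realizations is a familiar device in the study of dense realizations~\cite{SHP11}. Here it removes the need to compare their vertex sets or their linkage classes. The proof does not construct the \WRz\ realization; for that, one should use the algorithm of~\cite{CJY23}.

The same argument limits how far uniqueness can fail in positive deficiency. If two weakly reversible systems of deficiencies $\delta$ and $\delta'$ are dynamically equivalent, then
\[
 \operatorname{rank}(L-L')\;\le\;\delta+\delta' .
\]
Indeed, each vector $\yy-\bb_{\yy}$ in the proof of Lemma~\ref{lem:linear} is a signed sum of edge vectors along a path, so these vectors span exactly $S$. The $|V|-\ell$ equations for $p$ in that proof thus have rank $|V|-\ell-\delta$, and they are solvable whenever $g$ satisfies $\delta$ homogeneous linear conditions. Under $\delta'$ further conditions $p'$ exists as well, and the proof of Theorem~\ref{thm:main} then gives $Lg=L'g$. The bound is attained in Example~\ref{ex:def1}, where $L\neq L'$ and $\delta+\delta'=1$.

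\end{document}
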